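# Large-energy solutions and sharp decay rates for full compressible MHD in exterior domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study heat-conducting compressible MHD in a three-dimensional exterior domain with slip and perfectly conducting boundary conditions. We construct global strong solutions for a class of $H^2$ data of arbitrarily large energy and determine their optimal decay rates. We also prove optimal $L^2$ decay for the solutions with large oscillations and vacuum constructed by Chen, Peng and Wang.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a connected exterior domain with smooth nonempty boundary and first Betti number zero. We consider

$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\\
&\rho(u_t+u\cdot\nabla u)+R\nabla(\rho\mathcal T)=\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u+\operatorname{curl}b\times b,\\
&c_v\rho(\mathcal T_t+u\cdot\nabla\mathcal T)+R\rho\mathcal T\operatorname{div}u=\kappa\Delta\mathcal T+Q,\\
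&b_t-\eta\Delta b=\operatorname{curl}(u\times b),\qquad \operatorname{div}b=0,
\end{aligned}\tag{1.1}
$$

where $Q=\lambda(\operatorname{div}u)^2+\frac\mu2|\nabla u+\nabla u^T|^2+\eta|\operatorname{curl}b|^2$. The constants $\mu,\kappa,\eta,R,c_v$ are positive, and $2\mu+3\lambda\ge0$. On $\partial\Omega$ we impose

$$
u\cdot n=b\cdot n=0,\qquad \operatorname{curl}u\times n=\operatorname{curl}b\times n=0,\qquad \partial_n\mathcal T=0.\tag{1.2}
$$

Write $q=\rho-1$, $\theta=\mathcal T-1$, $v=(u,\theta,b)$ and $U=(q,v)$. The $L^p$ norm is $\|\cdot\|_p$, with $\|\cdot\|=\|\cdot\|_2$, and $\langle t\rangle=1+t$.

### Previous results

Liu, Luo and Zhong [LLZ] proved global existence when $\|q_0\|_{H^2}+\|v_0\|_{H^3}$ is small. For data small in $H^3\times H^4$ they obtained the rates in the table below.

Chen, Peng and Wang [CPW, Theorem 1.1], building on [CHS, LLL], allowed large oscillations and vacuum outside a simply connected obstacle. For regular compatible data of small energy they constructed global classical solutions with bounded density. They proved, without a rate, that

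$$
\|q(t)\|_{s}+\|\nabla v(t)\|_{s'}\to0\qquad(2<s<\infty,\quad 2\le s'<6).\tag{1.3}
$$

To my knowledge these are the best results for (1.1)–(1.2). The following are known for related problems.

- Kobayashi and Shibata [KS] obtained optimal rates for compressible Navier–Stokes flow with no-slip conditions.
- Yamaguchi [Y] proved $L^p$–$L^q$ estimates for the linear magnetic equation.
- Liu, Wu and Zhong [LWZ] obtained decay exponents below $1/8$ for the exterior no-slip Navier–Stokes–Poisson problem.
- Large energy is allowed for barotropic flow in $\mathbb R^3$ [D, NWZ], and for isentropic exterior flow with adiabatic exponent near $1$ [XXZ].

### New results

Call $U_0$ *admissible* if $U_0\in H^2$, (1.2) holds and $\operatorname{div}b_0=0$. A *strong solution* on $[0,T]$ has $\inf\rho>0$ and

$$
U\in C([0,T];H^2),\qquad v\in L^2(0,T;H^3),\qquad v_t\in L^2(0,T;H^1).\tag{1.4}
$$

Let $\Lambda^2$ be $-\Delta$ with the conditions (1.2) on $v$ and the Neumann condition on $q$. Let $P_r=\mathbf 1_{[0,r]}(\Lambda)$, and define the low-frequency $\dot B^{1/2}_{2,\infty}$ seminorm

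$$[U_0]=\sup_{0<r\le1}r^{-1/2}\|\Lambda P_rU_0\|.$$

No boundary condition is required of $q_0$. We will show that admissible data satisfy

$$
[U_0]\le C\min\big\{\|U_0\|^{1/2}\|\nabla U_0\|^{1/2},\ \|\nabla U_0\|_{3/2}\big\}.\tag{1.5}
$$

Throughout, $1\le p\le2$ and $\sigma=\frac32(\frac1p-\frac12)\in[0,\frac34]$.

**Theorem 1.** There is $\delta>0$, depending only on $\Omega$ and the coefficients, such that every admissible $U_0$ with

$$\|\nabla U_0\|_{H^1}+[U_0]\le\delta\tag{1.6}$$

generates a unique global strong solution. It satisfies $\|U\|_\infty\le\frac12$ and

$$
\sup_{t\ge0}\|U\|_{H^2}^2+\int_0^\infty\big(\|\nabla U\|_{H^1}^2+\|\nabla^3v\|^2+\|U_t\|_{H^1}^2\big)dt\le C\|U_0\|_{H^2}^2.\tag{1.7}
$$

If $U_0\in L^p$, with norm of any size, then, with $C$ depending on the data,

$$
\begin{gathered}
\|U\|\le C\langle t\rangle^{-\sigma},\qquad \|\nabla U\|+\|U_t\|\le C\langle t\rangle^{-\sigma-1/2},\\
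\|U\|_\infty+\|\nabla^2U\|\le C\langle t\rangle^{-\sigma-3/4}.
\end{gathered}\tag{1.8}
$$

The case $p=2$ involves no extra assumption.

The next theorem allows vacuum and large oscillations. Put $V=(q,\rho u,\rho\theta,b)$.

**Theorem 2.** Let $U$ be a global solution of (1.1)–(1.2) such that:

1. For $0<\tau<T<\infty$, $U\in L^\infty(0,T;H^1)\cap C((0,T];H^2)$ and $U_t\in L^2(\tau,T;L^2)$. Also $V(t)\rightharpoonup V_0$ in $L^2$ as $t\to0$.
2. $0\le\rho\le\bar\rho$ for some constant $\bar\rho$, and $\|q\|_3+\|\nabla v\|+\|v\|_\infty\to0$ as $t\to\infty$.

Then $\|U(t)\|\to0$. If $V_0\in L^p$, then for $t\ge1$,

$$
\|U(t)\|\le Ct^{-\sigma},\qquad\Big(\int_t^{t+1}\|\nabla v\|^2ds\Big)^{1/2}\le Ct^{-\sigma-1/2}.
$$

This applies to the solutions of Theorem 1. It also applies to every solution of [CPW, Theorem 1.1]. That theorem includes hypothesis 1 and the density bound, and the limit in hypothesis 2 follows from (1.3) and Sobolev embedding.

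**Theorem 3 (sharpness).**

(a) In Theorem 2, suppose $V_0\in L^1$ and $\int q_0\ne0$. Then $\|U(t)\|\ge ct^{-3/4}$ and $\|\nabla U(t)\|\ge ct^{-5/4}$ for large $t$.

(b) Let $1<p\le2$. Let $\mathsf n(U)$ be $\|U\|$, $\|\nabla U\|$, $\|U\|_\infty$ or $\|\nabla^2U\|$, and let $k=0,1,\frac32,\frac32$ respectively. For any positive function $\omega(t)\to0$ there are admissible data, arbitrarily small in $H^2\cap L^p$, with

$$\limsup_{t\to\infty}\frac{t^{\sigma+k/2}\,\mathsf n(U(t))}{\omega(t)}=\infty.$$

The rates compare with those of [LLZ] as follows.

| Quantity | [LLZ] | Here, $p=2$ | Here, $p=1$ |
|---|---|---|---|
| $U$ in $L^2$ | bounded | $o(1)$ | $t^{-3/4}$ |
| $\nabla U$ in $L^2$ | $t^{-1/4}$ | $t^{-1/2}$ | $t^{-5/4}$ |
| $\nabla^2v$ in $L^2$, $v$ in $L^\infty$ | $t^{-1/4}$ | $t^{-3/4}$ | $t^{-3/2}$ |
| $q$ in $L^\infty$ | $t^{-1/8}$ | $t^{-3/4}$ | $t^{-3/2}$ |

**Remarks.**

1. *The energy can be arbitrarily large.* Take $U_0=\varepsilon r\Psi(rx)$, where $0\neq\Psi\in C_c^\infty(\mathbb R^3\setminus\{0\})$ has solenoidal magnetic part. For fixed small $\varepsilon$, (1.6) holds as $r\to0$, while $\|U_0\|\to\infty$. Neither [LLZ] nor [CPW] covers these data. Conversely, Theorem 1 does not contain the existence theorem of [CPW].

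2. *The obstacle slows the decay of second derivatives.* In $\mathbb R^3$ one has $\|\nabla^2U\|=O(t^{-\sigma-1})$ for small $H^3$ data in $L^p$, $p<6/5$ [GTY]. Here the optimal exponent is $\sigma+\frac34$ for $p>1$.

3. *The topological assumption is necessary.* If the first Betti number is positive, there is a nonzero tangential field $h\in H^2$ with $\operatorname{div}h=0$ and $\operatorname{curl}h=0$. Then $U=(0,0,0,\varepsilon h)$ is stationary and violates (1.7).

The proofs rest on two facts: the linearized system commutes with $P_r$, and $P_r$ obeys a sharp Bernstein inequality (Lemma 4). We combine these with the density multiplier of Matsumura–Nishida [MN], Hoff's effective flux [H], Kato's time weights [K], and Schonbek's splitting [S] in spectral form (compare [BM]). Deguchi [D] used smallness in $\dot B^{1/2}_{2,\infty}$ in the whole space.

## 2. Spectral estimates

Put $\nu=2\mu+\lambda>0$ and $P=P_1$. For $k\in\{0,1,\frac32\}$ define $|f|_k$ by

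$$
|f|_0=\|f\|,\qquad |f|_1=\|\nabla f\|_{H^1},\qquad |f|_{3/2}=\|f\|_\infty+\|\nabla f\|_3+\|\nabla^2f\|.
$$

Each is bounded by $C\|f\|_{H^2}$. We freely use the Sobolev inequalities

$$\|f\|_6\le C\|\nabla f\|,\qquad \|f\|_\infty\le C|f|_1,\qquad \|fg\|_{H^j}\le C|f|_1\|g\|_{H^j}\quad(j=0,1,2).$$

Let $A_N$ be the Neumann Laplacian. Let $A=-\Delta$ and $B=-\nu\nabla\operatorname{div}+\mu\operatorname{curl}^2$ be the self-adjoint operators given by the forms

$$\|\operatorname{div}z\|^2+\|\operatorname{curl}z\|^2,\qquad \nu\|\operatorname{div}z\|^2+\mu\|\operatorname{curl}z\|^2$$

on $H^1_n=\{z\in H^1:z\cdot n=0\}$. Thus $\Lambda^2=\operatorname{diag}(A_N,A,A_N,A)$. We also write $\Lambda$ and $P_r$ for their blocks.

We use two known elliptic facts; see [vW, Theorem 3.2] and [LLZ, Section 2].

**(E1)** For $z\in H^1_n$, $\|\nabla z\|\le C(\|\operatorname{div}z\|+\|\operatorname{curl}z\|)$.

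**(E2)** The domain of $A_\bullet\in\{A_N,A,B\}$ consists of the $H^2$ functions satisfying the corresponding conditions in (1.2). For $j=0,1$, if $A_\bullet z\in H^j$, then $z\in H^{j+2}$ and

$$\|\nabla^2z\|_{H^j}\le C(\|A_\bullet z\|_{H^j}+\|\nabla z\|).$$

Hence $\|\Lambda f\|\simeq\|\nabla f\|$ on $\operatorname{dom}\Lambda$, the operator $\Lambda$ is injective, and

$$
\|\nabla Pf\|_{H^2}\le C\|\Lambda Pf\|,\qquad \|(I-P_r)f\|\le r^{-1}\|\Lambda f\|.\tag{2.1}
$$

Integration by parts gives

$$
\int\operatorname{curl}^2z\cdot\nabla f=0\qquad(z\in\operatorname{dom}A,\ f\in H^1).\tag{2.2}
$$

In particular $\int Bz\cdot Az\simeq\|Az\|^2\simeq\|Bz\|^2$.

Fix $d$ with $\mathbb R^3\setminus\Omega\subset\{|x|<d\}$. Fix $\chi\in C_c^\infty(\{|x|<2d\})$ equal to $1$ for $|x|\le d$, and put $\chi_r(x)=\chi(rx)$.

**Lemma 4.** For $z\in\operatorname{dom}\Lambda^2$ and $0<r\le1$,

$$|z|_{3/2}\le CJ,\qquad J:=r^{1/2}\|\Lambda z\|+r^{-1/2}\|\Lambda^2z\|.$$

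*Proof.* Let $\mathfrak a$ be the form of $\Lambda^2$, and let $\Omega_0=\Omega\cap\{|x|<3d\}$. Take $f$ supported in $\Omega_0$ with $\|f\|=1$. Apply Lax–Milgram in the completion of $\operatorname{dom}\Lambda$ under $\|\nabla\cdot\|$. This gives $\psi$ with $\mathfrak a(\psi,\phi)=\int f\cdot\phi$ for all $\phi$, and $\|\psi\|_6+\|\nabla\psi\|\le C$.

The components of $\psi$ are harmonic for $|x|>3d$ and lie in $L^6$. The maximum principle and interior estimates give $|\psi|+|x||\nabla\psi|\le C/|x|$ for $|x|\ge4d$. Therefore

$$\|\chi_r\psi\|\le Cr^{-1/2},\qquad \|\nabla((1-\chi_r)\psi)\|\le Cr^{1/2}.$$

It follows that

$$\int z\cdot f=\int\Lambda^2z\cdot\chi_r\psi+\mathfrak a(z,(1-\chi_r)\psi)\le CJ.$$

So $\|z\|_{L^2(\Omega_0)}\le CJ$. The interior estimate bounds the $H^1$ norm of $z$ on $\operatorname{supp}\nabla\chi$ by $CJ$. Then (E2) gives $\|\chi z\|_{H^2}\le CJ$.

The function $w=(1-\chi)z\in H^2(\mathbb R^3)$ satisfies $-\Delta w=g_1+g_2$, where $g_1=(1-\chi)\Lambda^2z$ and $\|g_2\|_1+\|g_2\|\le CJ$. Hence $\|\nabla^2w\|\le CJ$. Splitting Fourier space at $|\xi|=r$ gives

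$$
\|\hat w\|_1+\big\||\xi|^{3/2}\hat w\big\|\le C\big(r^{1/2}\|\nabla w\|+r^{-1/2}\|g_1\|+\|g_2\|_1+\|g_2\|\big)\le CJ.
$$

The left side controls $\|w\|_\infty+\|\nabla w\|_3$. ∎

Lemma 4 and (2.1), with interpolation and duality for the second bound, give

$$
|P_rf|_k\le Cr^k\|f\|,\qquad \|P_rf\|\le Cr^{2\sigma}\|f\|_p\qquad(0<r\le1).\tag{2.3}
$$

Inequality (1.5) follows from $\|\Lambda P_rU_0\|^2\le r\|U_0\|\|\Lambda U_0\|$ and

$$\|\Lambda P_rU_0\|^2=\mathfrak a(U_0,P_rU_0)\le C\|\nabla U_0\|_{3/2}\,r^{1/2}\|\Lambda P_rU_0\|.$$

### The linearized operator

Set $LU=(\operatorname{div}u,\ \mathcal Bv+KU)$, where

$$
\mathcal B=\operatorname{diag}(B,\tfrac\kappa{c_v}A_N,\eta A),\qquad KU=(R\nabla(q+\theta),\tfrac R{c_v}\operatorname{div}u,0).
$$

For the inner product $(U,U')_*=\int(Rqq'+u\cdot u'+c_v\theta\theta'+b\cdot b')$, the first-order terms are skew-symmetric. Thus

$$(LU,U)_*\simeq\|\Lambda v\|^2.\tag{2.4}$$

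The operator $L$ commutes with $P_r$. Indeed, for $f\in H^1$ the field $\nabla(1+A_N)^{-1}f$ lies in $\operatorname{dom}A$ and equals $(1+A)^{-1}\nabla f$. So the bounded operator $\nabla(1+A_N)^{-1/2}$ intertwines the two resolvents, and hence their spectral projections. This gives $\nabla P_r=P_r\nabla$ on $H^1$. By duality, $\operatorname{div}P_r=P_r\operatorname{div}$ on $H^1_n$. Finally, $B=\mu A-(\nu-\mu)\nabla\operatorname{div}$.

On $\operatorname{Ran}P$ we have $\|Lf\|\le C\|\Lambda f\|$. Define $S(t)=e^{-tL}P$, a contraction for $\|\cdot\|_*$. Let $\Pi_r=P_r-P_{r/2}$ for $r=1,\frac12,\frac14,\dots$.

**Lemma 5.** We have $\|S(t)\Pi_rf\|\le Ce^{-cr^2t}\|\Pi_rf\|$. If $\|\Pi_rf\|\le c_0r^\alpha$ for all these $r$, and $\alpha+k>0$, then $|S(t)f|_k\le C_\alpha c_0\langle t\rangle^{-(\alpha+k)/2}$. Moreover,

$$
|S(t)f|_k\le C_p\langle t\rangle^{-\sigma-k/2}\|f\|_p,\quad |S(t)f|_1\le C\langle t\rangle^{-1/4}[f],\quad \int_0^\infty|S(t)f|_1^2dt\le C\|f\|^2.\tag{2.5}
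$$

*Proof.* If $W=(a,w)$ solves $W_t+LW=F$, then

$$
\begin{aligned}
\frac d{dt}\int w_u\cdot\nabla a+R\|\nabla a\|^2={}&\|\operatorname{div}w_u\|^2-\int(Bw_u+R\nabla w_\theta)\cdot\nabla a\\
&+\int(F_u\cdot\nabla a-F_q\operatorname{div}w_u).
\end{aligned}\tag{2.6}
$$

For $W=S(t)\Pi_rf$ the right side is at most $\frac R2\|\nabla a\|^2+C\|\Lambda w\|^2$. For small fixed $\epsilon$, the functional $\|W\|_*^2+\epsilon\int w_u\cdot\nabla a$ is equivalent to $\|W\|^2$. By (2.4) its derivative is at most $-cr^2\|W\|^2$. This proves the first claim.

The second claim follows from (2.3) by summing $r^{\alpha+k}e^{-cr^2t}$ over dyadic $r$. Taking $\alpha=2\sigma$ and $\alpha=-\frac12$ gives the first two bounds in (2.5); for $\sigma=k=0$ use contractivity. The last bound follows from (2.1) and the orthogonality of the $\Pi_r$. ∎

## 3. Proof of Theorem 1

### 3.1. Nonlinear terms

The system reads $U_t+LU=N$, where

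$$
\begin{aligned}
N_q&=-\operatorname{div}(qu),\qquad N_b=\operatorname{curl}(u\times b),\\
N_u&=-u\cdot\nabla u+\tfrac q\rho Bu-R\tfrac{\theta-q}\rho\nabla q+\tfrac1\rho\operatorname{curl}b\times b,\\
N_\theta&=-u\cdot\nabla\theta+c_v^{-1}\big(\kappa\tfrac q\rho A_N\theta-R\theta\operatorname{div}u+\tfrac1\rho Q\big).
\end{aligned}
$$

Let $\mathcal H=H^1_n\times H^1\times H^1_n$, and put

$$M=\|U\|,\qquad D=|U|_1,\qquad Z=D+\|\nabla^3v\|+\|v_t\|_{H^1}.$$

Suppose $U$ satisfies (1.2), (1.4) and the continuity equation, and $D$ is small, so that $\|U\|_\infty\le\frac12$. Then

$$
\begin{gathered}
\|N\|_1\le CMD,\qquad \|N\|_{3/2}+\|N\|+\|N_q\|_{H^1}\le CD^2,\qquad \|q_t\|_{H^1}\le CD,\\
\|N_v\|_{H^1}+\|\partial_tN_v\|_{\mathcal H'}\le CDZ.
\end{gathered}\tag{3.1}
$$

To check this, note that each term of $N$ has one of the forms $g(U)\nabla U$ with $g$ smooth and $g(0)=0$, or $\rho^{-1}\nabla v\nabla v$, or $\frac q\rho$ times a block of $\mathcal Bv$. The spatial bounds follow from the Hölder and Sobolev inequalities and $\|\nabla v\|^2\le C\|v\|\|\Delta v\|$.

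In $\partial_tN_v$, the terms $U\nabla U_t$ and $q_t\nabla v\nabla v$ are bounded by $CDZ$ in $L^2$. The terms $U_t\nabla U$, $\nabla v\nabla v_t$ and $q_t\nabla^2v$ are bounded by $CDZ$ in $L^{6/5}\subset\mathcal H'$. Finally, multiplication by $q/\rho$ maps $\mathcal H$ to itself with norm at most $CD$. Hence $\|\frac q\rho\mathcal Bv_t\|_{\mathcal H'}\le CD\|\nabla v_t\|$.

For a solution of the full system we also get $\|U_t\|\le CD$.

We use the standard transport theory for $u\in L^1(0,T;H^3)$ with $u\cdot n=0$. The equation $a_t+u\cdot\nabla a=f$, with $f\in L^1H^j$, is well posed in $C([0,T];H^j)$ for $j\le2$. For $1\le i\le j$,

$$
\frac d{dt}\|\nabla^ia\|^2\le2\int\nabla^if\cdot\nabla^ia+C\|\nabla u\|_{H^2}\|\nabla a\|_{H^{i-1}}^2.\tag{3.2}
$$

### 3.2. Local existence

**Lemma 6.** There are $\delta_0,T_0>0$ such that admissible data with $|U_0|_1\le\delta_0$ have a strong solution on $[0,T_0]$. Any two strong solutions with these data agree near $t=0$.

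*Proof.* For $T\le1$ put

$$\|v\|_{X}=\sup_{[0,T]}(|v|_1+\|v_t\|)+\|\nabla^3v\|_{L^2L^2}+\|v_t\|_{L^2H^1}.$$

The solution of $v_t+\mathcal Bv=g$, $v(0)=v_0$, satisfies

$$
\|v\|_X\le C\big(|v_0|_1+\|g\|_{C L^2}+\|g\|_{L^2H^1}+\|g_t\|_{L^2\mathcal H'}\big).\tag{3.3}
$$

To see this, solve the time-differentiated equation variationally with initial value $g(0)-\mathcal Bv_0\in L^2$, integrate in time, and apply (E2).

Let $\varepsilon=C_1\delta_0$. Let $\mathcal K$ be the set of $\tilde v$ satisfying (1.2), $\tilde v(0)=v_0$ and $\|\tilde v\|_X\le\varepsilon$. For large $C_1$ it contains $e^{-t\mathcal B}v_0$. Its elements lie in $C([0,T];H^2)$ by interpolation. By weak lower semicontinuity, $\mathcal K$ is complete in the norm of $X_0=L^\infty H^1\cap L^2H^2$.

Given $\tilde v\in\mathcal K$, let $\tilde q$ solve the continuity equation with velocity $\tilde u$ and datum $q_0$. By (3.2) and integration of $\nabla\tilde v_t$ in time,

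$$|\tilde q|_1+\|\nabla\tilde v\|\le C(\delta_0+\sqrt T\varepsilon).$$

Define $v$ by the linear problem with $g=N_v(\tilde U)-K\tilde U$. By (3.1) and (3.3),

$$\|v\|_X\le C(\delta_0+\sqrt T\varepsilon+\varepsilon^2).$$

This is at most $\varepsilon$ if we choose $C_1$ large and then $T,\delta_0$ small.

For two inputs, denote differences by a prime. The equation

$$\tilde q'_t+\operatorname{div}(\tilde q'\tilde u_1)=-\operatorname{div}(\tilde\rho_2\tilde u')$$

gives $\|\tilde q'\|_{L^\infty H^1}\le C\sqrt T\|\tilde v'\|_{X_0}$. The form of $N_v$ gives

$$\|N_v'\|\le C\varepsilon\|\tilde v'\|_{H^2}+C(Z_1+Z_2)\|\tilde U'\|_{H^1}.$$

Hence $\|v'\|_{X_0}\le C\|g'\|_{L^2L^2}\le C(\sqrt T+\varepsilon)\|\tilde v'\|_{X_0}$, and the map is a contraction.

For its fixed point, test the magnetic equation with $\nabla\operatorname{div}b$. Since $(u\times b)\times n=0$ on $\partial\Omega$, (2.2) gives $\frac d{dt}\|\operatorname{div}b\|^2\le0$. So $\operatorname{div}b=0$. Every strong solution with the given data lies in $\mathcal K$ for small enough $T$, which proves uniqueness. ∎

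### 3.3. High frequencies

Let $W=(I-P)U=(a,w)$ and $Y=\|a\|_{H^2}+\|w\|_{H^3}+\|w_t\|_{H^1}$.

**Lemma 7.** As long as $D$ stays below a fixed small constant, a strong solution satisfies

$$
\|W(t)\|_{H^2}\le Ce^{-ct}D(0)+C\sup_{s\le t}e^{-c(t-s)}D(s)^2,\tag{3.4}
$$

$$
\int_0^tY^2ds\le CD(0)^2+C\int_0^tD^4ds.\tag{3.5}
$$

*Proof.* By (2.1) and (E2),

$$\|W\|_{H^1}\simeq\|\Lambda W\|,\quad \|w\|_{H^2}\simeq\|\Lambda^2w\|,\quad \|W\|_{H^2}\le CD,\quad Z\le C(D+Y).$$

We have $W_t+LW=F:=(I-P)N$. The operator $P$ is bounded from $L^2$ to $H^3$ and on $\mathcal H'$. So (3.1) gives

$$\|F_q\|_{H^1}+\|F_v\|\le CD^2,\qquad \|F_v\|_{H^1}+\|\partial_tF_v\|_{\mathcal H'}\le CDZ.$$

Put $\mathcal R=DZY+D^2Z^2$. We derive four differential inequalities.

First, test the gradient of the $a$-equation with $R\nabla a$, and the $w$-equation with $\Lambda^2w$ in the weighted product. The coupling terms cancel by (2.2), so

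$$\frac d{dt}\|\Lambda W\|_*^2+c\|w\|_{H^2}^2\le C\mathcal R.$$

Second, (2.6) gives

$$\frac d{dt}\int w_u\cdot\nabla a+c\|a\|_{H^1}^2\le C(\|w\|_{H^2}^2+\mathcal R).$$

Third, differentiate the $w$-equation in time and test with $w_t$. This is legitimate because $w_t\in L^2\mathcal H$ and $w_{tt}\in L^2\mathcal H'$. Since

$$\|KW_t\|_{\mathcal H'}\le C\|W_t\|\le C(\|a\|_{H^1}+\|w\|_{H^2}+D^2),$$

we obtain

$$\frac d{dt}\|w_t\|^2+c\|w_t\|_{H^1}^2\le C(\|a\|_{H^1}^2+\|w\|_{H^2}^2+\mathcal R).$$

Fourth, let $G=\nu\operatorname{div}w_u-Ra$ and $z=\operatorname{curl}^2w_u$. Then

$$\nabla G-\mu z=g:=\partial_tw_u+R\nabla w_\theta-F_u.$$

By (2.2), $z$ is solenoidal and tangential. Since $\mu\operatorname{curl}z=-\operatorname{curl}g$, (E1) gives $\|\nabla z\|+\|\nabla^2G\|\le C\|\nabla g\|$. The $a$-equation becomes

$$a_t+u\cdot\nabla a+\tfrac R\nu a=-\tfrac1\nu G-\big(q\operatorname{div}u+u\cdot\nabla Pq+PN_q\big).$$

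The bracket has $H^2$ norm at most $CDZ$. Thus (3.2) yields

$$\frac d{dt}\|\nabla^2a\|^2+c\|\nabla^2a\|^2\le C(\|w_t\|_{H^1}^2+\|w\|_{H^2}^2+\mathcal R).$$

Now define, for small fixed $\epsilon$,

$$E=\|\Lambda W\|_*^2+\epsilon\int w_u\cdot\nabla a+\epsilon^2\|w_t\|^2+\epsilon^3\|\nabla^2a\|^2.$$

Then $0\le E\le C\min(D^2,Y^2)$. Applying (E2) to the $w$-equation gives

$$\|W\|_{H^2}^2\le C(E+D^4),\qquad \|w\|_{H^3}\le C(\|w_t\|_{H^1}+\|W\|_{H^2}+DZ).$$

The four inequalities therefore combine to $E'+cY^2\le C\mathcal R$. Since $Z\le C(D+Y)$ and $D$ is small, Young's inequality gives $E'+cY^2\le CD^4$. Gronwall's inequality gives (3.4), and integration gives (3.5). ∎

### 3.4. Global existence

By commutation,

$$
\Xi(t):=U(t)-S(t)U_0=\int_0^tS(t-s)N(s)\,ds+W(t).\tag{3.6}
$$

Using (2.5) with $p=\frac32$ and (3.1), we get

$$
D(t)\le|S(t)U_0|_1+C\int_0^t\langle t-s\rangle^{-3/4}D(s)^2ds+C\|W(t)\|_{H^2}.\tag{3.7}
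$$

Let $\mathcal D(t)=\sup_{s\le t}\langle s\rangle^{1/4}D(s)$. By (2.5), (3.4) and (3.7), $\mathcal D\le C\delta+C\mathcal D^2$ while $D$ is small. For small $\delta$, continuity and Lemma 6 give a unique global solution with

$$D(t)\le C\delta\langle t\rangle^{-1/4}.\tag{3.8}$$

The integral in (3.7) is now at most

$$C\delta\int_0^1(1-\tau)^{-3/4}\tau^{-1/4}D(\tau t)\,d\tau.$$

By Minkowski's inequality its $L^2(0,T)$ norm is at most $C\delta\|D\|_{L^2(0,T)}$. With (2.5) and (3.5), absorption gives $\int_0^\infty(D^2+Y^2)\,dt\le C\|U_0\|_{H^2}^2$. This is the integral bound in (1.7).

### 3.5. Decay

In (3.6), use the $L^1$ bound on $N$ for $s<t/2$ and the $L^{3/2}$ bound for $s>t/2$:

$$
|\Xi(t)|_k\le C\langle t\rangle^{-\frac34-\frac k2}\int_0^{t/2}MD\,ds+C\int_{t/2}^t\langle t-s\rangle^{-\frac14-\frac k2}D^2ds+C\|W(t)\|_{H^2}.\tag{3.9}
$$

Let $\alpha=\min(\sigma,\frac12)$ and

$$\mathcal M(t)=\sup_{s\le t}\langle s\rangle^\alpha\big(M(s)+\langle s\rangle^{1/2}D(s)\big).$$

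By (3.8), $MD\le C\delta\mathcal M\langle s\rangle^{-\alpha-1/4}$ and $D^2\le C\delta\mathcal M\langle s\rangle^{-\alpha-3/4}$. Insert these in (3.4) and in (3.9) for $k=0,1$. The result is

$$\mathcal M\le C_p(\|U_0\|_p+D(0))+C\delta\mathcal M.$$

The last constant is uniform for $\alpha\in[0,\frac12]$. Thus $\mathcal M$ is bounded, for a choice of $\delta$ independent of $p$. The case $p=2$ completes (1.7).

Now $MD\le C\langle s\rangle^{-2\alpha-1/2}$ and $D^2\le C\langle s\rangle^{-2\alpha-1}$. Using (3.4) and (3.9) again, for all three values of $k$, we obtain

$$
\langle t\rangle^{k/2}|\Xi(t)|_k\le C\begin{cases}\langle t\rangle^{-3/4},&\sigma>\frac14,\\ \langle t\rangle^{-2\sigma-1/4}\log(2+t),&\sigma\le\frac14.\end{cases}\tag{3.10}
$$

The right side is $O(\langle t\rangle^{-\sigma})$. Together with (2.5) and $\|U_t\|\le CD$, this proves (1.8). ∎

## 4. Proof of Theorem 2

Constants may now depend on the solution. Write $m=\rho u$, $\zeta=\rho\theta$ and $M=\|U\|$. We work on $[T_1,\infty)$ with $T_1\ge1$ large, so that $|v|\le\frac12$. Then

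$$
|V-U|\le\tfrac12|U|,\qquad \|V-U\|\le\|q\|_3\|v\|_6\le C\|\nabla v\|.\tag{4.1}
$$

### Step 1. A Lyapunov functional

Define

$$e(V)=R(\rho\log\rho-q)+\tfrac12\rho|u|^2+c_v\rho\big(\theta-\log(1+\theta)\big)+\tfrac12|b|^2.$$

Then $e(V)\simeq|U|^2$. This remains true where $\rho<\frac12$, because there $|q|\ge|v|$.

Multiply the last three equations of (1.1) by $u$, $\theta/\mathcal T$ and $b$. Add the renormalized continuity equation $\frac d{dt}\int R(\rho\log\rho-q)=-R\int q\operatorname{div}u$. This gives

$$
\frac d{dt}\int e(V)+\nu\|\operatorname{div}u\|^2+\mu\|\operatorname{curl}u\|^2+\eta\|\operatorname{curl}b\|^2+\kappa\int\frac{|\nabla\theta|^2}{\mathcal T^2}=\int\frac{Q\theta}{\mathcal T}.
$$

Since $\|\theta\|_\infty\to0$, (E1) yields $\frac d{dt}\int e(V)+c\|\nabla v\|^2\le0$ for large $T_1$. In particular $M$ and $\|v\|_3$ are bounded.

Let $\psi=(1+A_N)^{-1}q$, and put

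$$y^2=\int qA_N\psi=\|A_N\psi\|^2+\|\nabla\psi\|^2,\qquad \mathcal I[V]=\int m\cdot\nabla\psi.$$

Then $\|\nabla\psi\|_{H^1}\le Cy$ and $|\mathcal I[V]|\le C\|V\|^2$. The continuity and momentum equations give

$$
\begin{aligned}
\frac d{dt}\mathcal I[V]+Ry^2={}&\|(1+A_N)^{-1/2}\operatorname{div}m\|^2+\int\rho u\otimes u:\nabla^2\psi\\
&+\int(Rq\theta-\nu\operatorname{div}u)\Delta\psi+\int(\operatorname{curl}b\times b-R\nabla\theta)\cdot\nabla\psi.
\end{aligned}
$$

The first term on the right is at most $(\|\operatorname{div}u\|+\|qu\|)^2\le C\|\nabla v\|^2$. The others are at most $Cy\|\nabla v\|$.

Put $\Gamma=y+\|\nabla v\|$ and $\mathcal F[V]=\int e(V)+\epsilon\mathcal I[V]$, with $\epsilon$ small and fixed. Then

$$
\mathcal F\simeq M^2,\qquad \mathcal F'+c\Gamma^2\le0.\tag{4.2}
$$

The spectral theorem gives $\|(I-P_r)U\|\le Cr^{-1}\Gamma$ for $r\le1$. By (4.1),

$$M\le\|P_rV\|+Cr^{-1}\Gamma.\tag{4.3}$$

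### Step 2. Low frequencies

For all $t>0$, the function $\bar V=PV$ solves $\bar V_t+L\bar V=\bar F$ in $\operatorname{Ran}P$. Testing the conservative form of (1.1) against $\Phi\in\operatorname{Ran}P$ shows that

$$
\begin{aligned}
(\bar F,\Phi)_*={}&\int\big[\rho u\otimes u:\nabla\Phi_u+qu\cdot B\Phi_u+(\operatorname{curl}b\times b)\cdot\Phi_u+\operatorname{curl}(u\times b)\cdot\Phi_b\big]\\
&+\int\big[(c_v\zeta-Rq)u\cdot\nabla\Phi_\theta+\kappa q\theta A_N\Phi_\theta+(Q-R(q+\zeta)\operatorname{div}u)\Phi_\theta\big].
\end{aligned}
$$

We have $\||U||v|\|_{3/2}\le CM\|\nabla v\|$. Also $\|\mathcal B\Phi_v\|_3\le C\|\mathcal B\Phi_v\|$, because $\mathcal B\Phi_v\in\operatorname{Ran}P$. Hence

$$
|(\bar F,\Phi)_*|\le Ch\,|\Phi_v|_{3/2},\qquad h:=M\|\nabla v\|+\|\nabla v\|^2.\tag{4.4}
$$

The function $h$ is locally bounded on $[0,\infty)$. By (2.3), $\|P_r\bar F\|\le Cr^{3/2}h$. Duhamel's formula gives

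$$
\|P_rV(t)\|\le C\|P_rV_0\|+Cr^{3/2}\int_0^th\,ds.\tag{4.5}
$$

### Step 3. Decay in $L^2$

By (4.2) and (4.3), $\mathcal F'+c_1r^2\mathcal F\le Cr^2\|P_rV\|^2$ for some $c_1>0$. Choosing $r^2=2/(c_1t)$ gives, for large $t$,

$$(t^2\mathcal F)'\le Ct\|P_rV\|^2.\tag{4.6}$$

Suppose $M\le Ct^{-\alpha}$ with $\alpha\ge0$. Then (4.2) gives $\int_t^\infty\Gamma^2\le Ct^{-2\alpha}$, so

$$\int_t^{2t}h\,ds\le Ct^{1/2-2\alpha}.\tag{4.7}$$

If $\alpha\ne\frac14$, it follows that $\int_0^th\le Ct^{\max(0,1/2-2\alpha)}$. Then (2.3), (4.5) and (4.6) yield

$$M\le Ct^{-\min(\sigma,\,2\alpha+1/4)}.$$

Start with $\alpha=0$, which gives the exponent $\min(\sigma,\frac14)$. If $\sigma>\frac14$, use $\alpha=\frac15$ to reach $\min(\sigma,\frac{13}{20})>\frac14$. One more application gives $M\le Ct^{-\sigma}$.

For $p=2$ we have $\|P_rV_0\|\to0$ as $r\to0$. The same argument then gives $(t^2\mathcal F)'\le o(t)$, so $M\to0$.

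### Step 4. Decay of the gradient

Put $\ell=\|\Lambda\bar V\|$. By (4.1) and the spectral theorem, $\ell+\|V-\bar V\|\le C\Gamma$. Since $M\to0$, we have $h=o(1)\Gamma$, and we may increase $T_1$ so that $|\bar V|\le\frac18$. Lemma 4, (2.4) and (4.4) give

$$
\|\bar V_t\|\le C\Gamma,\qquad |(\bar V_t,\bar V)_*|\le C\ell\Gamma,\qquad \|\bar V\|_4^2\le\|\bar V\|_3\|\bar V\|_6\le C\ell.\tag{4.8}
$$

As a function of $V$, $e$ is smooth on $\{|V|\le\frac14\}$. Its Hessian at $0$ is the weight matrix of $(\cdot,\cdot)_*$. Moreover,

$$|e(V)-e(\bar V)-e'(\bar V)(V-\bar V)|\le C|V-\bar V|^2.$$

This is Taylor's formula where $|V|\le\frac14$. Elsewhere $|V-\bar V|\ge\frac18$ and the left side is bounded.

Let $\mathcal G=\mathcal F[V]-\mathcal F[\bar V]$. Orthogonality gives $(\bar V,V-\bar V)_*=0$ and $\mathcal I[V]-\mathcal I[\bar V]=\mathcal I[V-\bar V]$. Also $|\frac d{dt}\mathcal I[\bar V]|\le C\ell\|\bar V_t\|$. With (4.8) we conclude that

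$$|\mathcal G|\le C\Gamma^2,\qquad \Big|\frac d{dt}\mathcal F[\bar V]\Big|\le C\ell\Gamma.$$

By (4.2), $\mathcal G'+c\Gamma^2\le C\ell^2$. Multiply by $e^{-\epsilon_1|t-s|}$, with $\epsilon_1$ small, and integrate by parts in $s$. Since $\Gamma$ is bounded and $|\mathcal G|\le C\Gamma^2$, we obtain

$$
\Theta(t)^2:=\int_{T_1}^\infty e^{-\epsilon_1|t-s|}\Gamma^2ds\le Ce^{-\epsilon_1t}+C\int_{T_1}^\infty e^{-\epsilon_1|t-s|}\ell^2ds.\tag{4.9}
$$

On the other hand, Lemma 5 and Duhamel's formula give

$$\ell(t)\le Ct^{-\sigma-1/2}+C\int_0^t\langle t-s\rangle^{-5/4}h\,ds.$$

By (4.7) with $\alpha=\sigma$, we have $\int_0^{t/2}h\le Ct^{3/4-\sigma}$. On $[t/2,t]$, use $h=o(1)\Gamma$ and sum over unit intervals. This yields

$$\ell(t)\le Ct^{-\sigma-1/2}+o(1)\sup_{t/2\le s\le t}\Theta(s).\tag{4.10}$$

Let $w_T(t)=\min(t,T)^{\sigma+1/2}$ for $T\ge1$. For $s,t\ge1$ we have $w_T(t)\le\langle t-s\rangle^{5/4}w_T(s)$. Taking suprema over $[T_1,\infty)$, (4.9) and (4.10) give

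$$\sup w_T\Theta\le C+C\sup w_T\ell\le C'+\tfrac12\sup w_T\Theta.$$

The suprema are finite and $C'$ is independent of $T$. Letting $T\to\infty$ gives $\Theta(t)\le Ct^{-\sigma-1/2}$, which implies the gradient estimate. ∎

## 5. Proof of Theorem 3

**(a)** By (4.7) with $\alpha=\frac34$, $h\in L^1(0,\infty)$.

Let $\phi_r=P_r\chi_{\epsilon r}$. We have $\chi_{\epsilon r}\in\operatorname{dom}A_N$ and $\|A_N\chi_{\epsilon r}\|\le C(\epsilon r)^{1/2}$. Lemma 4 therefore gives $\|\phi_r-\chi_{\epsilon r}\|_\infty\le C\epsilon^{1/2}$. Fix $\epsilon$ so small that

$$\Big|\int q_0\phi_r\Big|\ge\frac12\Big|\int q_0\Big|$$

for all small $r$. Note that $\|\phi_r\|\le Cr^{-3/2}$.

Let $L^*$ be the adjoint of $L$ on $\operatorname{Ran}P_r$ for $(\cdot,\cdot)_*$. Put $\Phi(s)=e^{sL^*}(\phi_r,0)$ and $t=r^{-2}$. By (2.4), $\frac d{ds}\|\Phi\|_*^2\le Cr^2\|\Phi\|_*^2$, so $\|\Phi(s)\|\le Cr^{-3/2}$ on $[0,t]$.

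Since $\|L^*\|\le Cr$ and $\Phi_v(0)=0$, (2.3) gives $|\Phi_v(s)|_{3/2}\le C\min(1,rs)$ on this interval. By (4.4),

$$
\Big|(V(t),\Phi(t))_*-R\int q_0\phi_r\Big|\le C\int_0^\infty h(s)\min(1,rs)\,ds.
$$

The right side tends to zero with $r$, by dominated convergence. Hence $\|V(t)\|\ge cr^{3/2}$, and (4.1) gives $M\ge ct^{-3/4}$.

Finally, (4.3), (4.5) and $\Gamma\le C\|\nabla U\|$ give $M\le Cr^{3/2}+Cr^{-1}\|\nabla U\|$ for every $r\le1$. Taking $r$ to be a small multiple of $t^{-1/2}$ proves $\|\nabla U\|\ge ct^{-5/4}$.

**(b)** Let $\mathcal X=\{b\in\operatorname{dom}A\cap L^p:\operatorname{div}b=0\}$, a Banach space with the $H^2\cap L^p$ norm. On purely magnetic data, $S(t)$ acts as $e^{-\eta tA}P$.

Let $\beta=\operatorname{curl}(\frac12\chi\,e_1\times x)$, which equals $e_1$ for $|x|\le d$. Let $\varphi$ be the decaying harmonic function in $\Omega$ with $\partial_n\varphi=-e_1\cdot n$. Its total flux vanishes, so $\nabla\varphi=O(|x|^{-3})$ and $\nabla\varphi\in H^2\cap L^p$. The field $\nabla\varphi$ is nonzero and decays, so it is not affine. Thus $\|\nabla^3\varphi\|>0$.

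The fields $b_r(x)=\beta(rx)+\nabla\varphi(x)$ belong to $\mathcal X$. For small $r$,

$$
\|b_r\|_{\mathcal X}\le Cr^{-3/p},\qquad \|Ab_r\|\le Cr^{1/2},\qquad \mathsf n(b_r)\ge cr^{k-3/2}.
$$

These bounds follow by scaling, except that for second derivatives we use $\|\nabla^2b_r\|\to\|\nabla^3\varphi\|$.

For $t\ge1$ put $z=e^{-\eta tA}Pb_r-b_r$. The spectral theorem gives $\|\Lambda^jz\|\le Ct^{1-j/2}\|Ab_r\|$ for $j=0,1,2$. By (E2) and Lemma 4 with parameter $t^{-1/2}$,

$$|z|_k\le Ct^{1-k/2}r^{1/2}.$$

Take $t=\tau r^{-2}$ with $\tau$ small and fixed. Then $\mathsf n(z)\le\frac12\mathsf n(b_r)$. Consequently, for large $t$,

$$\sup_{\|b\|_{\mathcal X}\le1}\mathsf n(e^{-\eta tA}Pb)\ge cr^{k-3/2+3/p}\ge c't^{-\sigma-k/2}.$$

Let $\gamma=\min(\frac18,\frac34-\sigma)>0$. Enlarging $\omega$, we may assume $\omega(t)\ge t^{-\gamma}$. The uniform boundedness principle gives $b_0\in\mathcal X$ with

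$$\limsup_{t\to\infty}\ \omega(t)^{-1}t^{\sigma+k/2}\,\mathsf n(e^{-\eta tA}Pb_0)=\infty.$$

Apply Theorem 1 to $U_0=(0,0,0,\varepsilon b_0)$, with any small $\varepsilon>0$. By (3.10), $\mathsf n(U-S(t)U_0)=O(t^{-\sigma-k/2-\gamma})$. So the same limit superior is infinite for $U$. ∎
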